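# Statistical Learning with a Nuisance Component: Sharp Rates With and Without Orthogonality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax excess risk for statistical learning when the loss depends on an unknown regression function. Foster and Syrgkanis showed that the error in such a nuisance parameter has a second-order effect if the loss is Neyman orthogonal. We give a method that needs no orthogonality and no model for the Riesz representer. Suppose the nuisance and target classes have metric entropy of order $\varepsilon^{-p_1}$ and $\varepsilon^{-p_2}$. For smooth losses with quadratic growth and a well-specified target, the worst-case excess risk is $n^{-2/(2+p_2)}+n^{-2/p_1}$ in general, and $n^{-2/(2+p_2)}+n^{-4/(2+p_1)}$ under orthogonality. We also find the intermediate rates, which arise when the representer lies in a third class. Upper and lower bounds match up to constants, and no moment comparison condition is assumed. As an application, we obtain the minimax rate for heterogeneous treatment effects over general function classes.

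## 1 Introduction

In many causal prediction problems the loss of interest cannot be evaluated from the data, because it involves a function that must itself be learned. Consider estimating the effect $\theta_0(X)=\mu_1(X)-\mu_0(X)$ of a binary treatment, where $\mu_t(X)=\mathbb E[Y\mid X,T=t]$. The natural loss $(\theta(X)-\mu_1(X)+\mu_0(X))^2$ involves the unknown outcome regressions, and plugging in estimates passes their errors on to $\theta$. The usual remedy adds a correction built from the propensity score. This helps only if the propensity score can be learned too.

Foster and Syrgkanis (2023), henceforth FS, developed the general theory of such problems. One seeks $\widehat\theta$ with small excess risk $L(\widehat\theta,g_0)-\min_{\theta\in\Theta}L(\theta,g_0)$, where $g_0\in\mathcal G$ is unknown. Their main theorem (Theorem 1) shows that for an orthogonal, strongly convex loss, an estimate $\widehat g$ contributes only the fourth power of its error. For generic target classes this error is measured in $L_4$.

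Their Theorem 5 converts this into a condition on the entropy exponents. The *oracle rate* $n^{-2/(2+p_2)}$, which is optimal when $g_0$ is known, is attained up to logarithms if three conditions hold: the loss is orthogonal, the $L_4$ and $L_2$ norms are comparable on $\mathcal G-g_0$, and $p_1<2p_2+2$. This paper asks: *which of these conditions are necessary, and what is the best rate when they fail?*

**Overview of results.** The sensitivity of the loss to the nuisance is described by a Riesz representer $a_0$, which vanishes for orthogonal losses. Suppose $a_0$ lies in a class with entropy exponent $p_3\in[0,\infty]$, where $p_3=\infty$ means that nothing is known about it. Put $q=\max\{p_1,p_3\}$. We prove that the worst-case minimax excess risk is of order

$$
n^{-\frac{2}{2+p_2}}+n^{-2\rho(p_1,q)},\qquad \rho(p,q):=\frac{p+q}{p\,(2+q)},\quad \rho(p,\infty):=\frac1p. \tag{1}
$$

| Information about $a_0$ | Nuisance term | Oracle rate if and only if |
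|---|---|---|
| orthogonal loss, or $p_3\le p_1$ | $n^{-4/(2+p_1)}$ | $p_1\le 2p_2+2$ |
| $p_1<p_3<\infty$ | $n^{-2\rho(p_1,p_3)}$ | $\frac{2+p_2}{p_1}+\frac{p_2}{p_3}\ge1$ |
| none | $n^{-2/p_1}$ | $p_1\le p_2+2$ |

The first row strengthens Theorem 5 of FS. It removes the moment comparison and the logarithms, includes the boundary, and shows that the threshold is necessary. The other rows concern losses that their theorem does not cover. In the last row, the usual plug-in guarantee is $n^{-2/(2+p_1)}$, which gives the oracle rate only for $p_1\le p_2$.

The upper bound rests on two results.

1. *Learning without orthogonality* (Theorem 1). We prove an excess risk bound for arbitrary smooth losses and black-box first-stage estimates. For orthogonal losses it reduces to the fourth-power bound.
2. *Regression in $L_4$* (Theorem 2). For every class with entropy exponent $p>2$ and every design, the regression function can be estimated in $L_4$ at the optimal $L_2$ rate.

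### 1.1 Related work

**Learning with nuisance parameters.** FS extend double machine learning (Chernozhukov et al., 2018) to function-valued targets. To our knowledge, their fourth-power bound and its product form (Kennedy, 2023) remain the best general guarantees for such targets. See van der Laan (2026) and Ge and Díaz (2026) for recent treatments. The rates without a nuisance are due to Yang and Barron (1999) and Rakhlin et al. (2017).

**Balancing.** The closest earlier work concerns scalar targets. Athey et al. (2018) and Hirshberg and Wager (2021) replace an estimated representer with weights that balance the outcome class. Gu et al. (2026) show that balancing removes the first-order stochastic error of a general black-box class, with no model for the representer. Gu (2026) keeps the weights close to a pilot estimate, improves on the product rate, and recommends under-smoothing the easier nuisance. Both papers prove lower bounds in terms of approximation and stochastic errors.

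We take from this work the idea of balancing around a pilot. The trade-off behind $\rho$ is the under-smoothing principle of Gu (2026), and we do not claim it as new for scalar functionals. Our contribution is the theory for function-valued targets and nonlinear losses. There the bias must be small in every direction $\theta-\theta'$, in proportion to $\|\theta-\theta'\|_2$, including directions concentrated on rare events.

**Lower bounds.** Balakrishnan et al. (2023) and Jin and Syrgkanis (2024) show that product rates are optimal when only error bounds on first-stage estimates are given. Our learner knows the classes, so there is no conflict. Particular classes can admit rates faster than (1), as Hölder classes do (Kennedy et al., 2024; Liu and Neykov, 2026). Our lower bound uses a standard mixture argument (Robins et al., 2009; Cai and Guo, 2017).

**Techniques.** We construct corrections by defensive forecasting (Vovk et al., 2005), in the spirit of online multicalibration (Gupta et al., 2022) and its use for debiasing (Kim et al., 2022). We also use truncation as in Catoni (2012), selection by pairwise tests (Birgé, 2006), and a combination of scales in the manner of Lepski (1991).

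**Limitations.** Theorem 1 of FS allows abstract risk functionals and any second-stage algorithm. We need a smooth pointwise loss and a nuisance defined by regression, and we prescribe the second stage. Our procedures enumerate covers and use the entropy exponents, so they are neither computationally efficient nor adaptive.

### 1.2 Organization

Section 2 gives the framework. Section 3 states and proves the main theorem. Section 4 treats nuisance estimation, and Section 5 establishes (1) and its consequences. The remaining proofs are in the appendices.

## 2 Framework: Smooth Losses with a Regression Nuisance

We observe i.i.d. copies of $z\sim\mathcal D$, with subvectors $x\subseteq w\subseteq z$. Targets $\theta\in\Theta$ map $x$ to $[-1,1]^{K_2}$, and nuisances $g\in\mathcal G$ map $w$ to $[-1,1]^{K_1}$. The risk is $L(\theta,g)=\mathbb E\,\ell(\theta(x),g(w);z)$. We let $\theta^\star$ minimize $L(\cdot,g_0)$ over $\Theta$, and write

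$$\mathcal E(\theta)=L(\theta,g_0)-L(\theta^\star,g_0).$$

**Assumption 1 (Regression nuisance).** The observation contains $u\in[-1,1]^{K_1}$ and $\omega\in[0,1]^{K_1}$ such that, for every $k$,
$$\bar\omega_k(w):=\mathbb E[\omega_k\mid w]\ge\kappa>0,\qquad g_{0,k}(w)=\mathbb E[u_k\mid w]/\bar\omega_k(w)\in[-1,1].$$

The case $\omega\equiv1$ is the setting of Section 5 of FS. General weights allow outcomes that are seen in only one treatment arm.

**Assumption 2 (Smoothness).** The loss $\ell(\zeta,\gamma;z)$ is twice continuously differentiable in $(\zeta,\gamma)\in[-1,1]^{K_2+K_1}$. The derivatives $\partial_{\zeta_i}\ell$ and $J_{ik}:=\partial_{\gamma_k}\partial_{\zeta_i}\ell$ are bounded by $\beta$, and $J_{ik}$ is $\beta$-Lipschitz in $(\zeta,\gamma)$.

We rescale the loss so that $\beta\le\kappa$. The *Riesz representer* is then the matrix with entries

$$
a_{0,ik}(w)=\mathbb E\big[J_{ik}(\theta^\star(x),g_0(w);z)\mid w\big]\big/\bar\omega_k(w)\in[-1,1].
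$$

We call the loss *orthogonal* if $a_0=0$. This is the conditional form of Neyman orthogonality used in Section 5 of FS.

**Assumption 3 (Quadratic growth).** For some $\lambda>0$ and all $\theta\in\Theta$, we have $\mathcal E(\theta)\ge\lambda\|\theta-\theta^\star\|_2^2$.

This follows from strong convexity in $L_2$ together with first-order optimality. We call the target *well specified* if also $\mathcal E(\theta)\le\beta_1\|\theta-\theta^\star\|_2^2$ on $\Theta$. This holds for the well-specified square losses of FS.

As in FS, a class has *complexity* $p\in(0,\infty)$ if, on every finite sample, each coordinate has empirical $L_2$ metric entropy at most $c_0\varepsilon^{-p}$ for all $\varepsilon\in(0,1]$. Complexity $0$ means entropy at most $c_0\log(\mathrm e/\varepsilon)$. Every class has complexity $\infty$.

**Notation.** We write $\|\cdot\|_r$ for the $L_r(\mathcal D)$ norm and $\|\cdot\|_{r,n}$ for its empirical version. The symbol $[y]_b$ denotes $y$ clipped to $[-b,b]$. Constants in $\lesssim$ depend only on $K_1,K_2,\kappa,\beta,\beta_1,\lambda,c_0$ and the complexity exponents. The data are split into a fixed number of independent folds, each of size $n\ge3$. We assume throughout that the classes are separable, so that suprema and selections are measurable.

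A *ratio problem* is a triple of scalars and covariates $(w,A,\omega)$ with $|A|\le1$, $\omega\in[0,1]$, $\bar\omega:=\mathbb E[\omega\mid w]\ge\kappa$, and *solution* $v_0:=\mathbb E[A\mid w]/\bar\omega\in[-1,1]$.

## 3 Learning Without Orthogonality

### 3.1 Fast Rates Under Quadratic Growth

**Definition 1 (First-stage inputs).** The following objects are obtained from separate data and treated as fixed.

**a)** A *nuisance estimate* $\widehat g$ with values in $[-1,1]^{K_1}$. We set $R_{\mathcal G}=\|\widehat g-g_0\|_4$.

**b)** A finite set of *candidates* $\Theta_0\subseteq\Theta$.

**c)** Finite *dictionaries* $\mathcal H_0,\dots,\mathcal H_m$ of real functions of $w$, with $|h|\le s_j$ for $h\in\mathcal H_j$ and $\sum_js_j\lesssim1$. We set
$$\Gamma=\sum_js_j\sqrt{\log(2^{j+1}|\mathcal H_j|)/n}.$$
If no dictionaries are supplied, $\Gamma=0$.

**d)** A *representer algorithm* with rate $R_{\mathcal A}$. Given $(i,k)$ and $n$ observations of any ratio problem $(w,A,\omega_k)$, it returns a $[-1,1]$-valued function $\widehat v$. For every $\delta$, with probability at least $1-\delta$,
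$$\|\widehat v-v_0\|_4\lesssim\|v_0-a_{0,ik}\|_4+R_{\mathcal A}+(\log(2/\delta)/n)^{1/4}.$$

Always returning the entries of a fixed $\widehat a$ is a representer algorithm with $R_{\mathcal A}=\|\widehat a-a_0\|_4$. In particular, returning zero is always allowed.

Now fix any decomposition

$$
g_{0,k}-\widehat g_k=\sum_{j}h_{j,k}+r_{1,k}+r_{2,k},\qquad h_{j,k}\in\mathcal H_j, \tag{2}
$$

and define

$$
B=\Gamma+\|r_1\|_4\big(R_{\mathcal A}+\|r_1\|_4\big)+\|r_2\|_2 .
$$

The learner does not need to know this decomposition.

> **Meta-Algorithm 1 (Selection by corrected comparisons).**
> - For each ordered pair in $\Theta_0$, compute the estimate $\widehat\Delta(\theta,\theta')$ of $\Delta(\theta,\theta'):=\mathcal E(\theta)-\mathcal E(\theta')$ described in Section 3.2.
> - Return $\widehat\theta\in\arg\min_{\theta\in\Theta_0}\max_{\theta'\in\Theta_0}\widehat\Delta(\theta,\theta')$.

**Theorem 1.** *Under Assumptions 1–3, with probability at least $1-\delta$,*
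$$
\mathcal E(\widehat\theta)\le6\min_{\theta\in\Theta_0}\mathcal E(\theta)+O\Big(\frac{\log(2|\Theta_0|/\delta)}{n}+R_{\mathcal G}^4+B^2\Big).
$$

With no dictionaries and $r_1=g_0-\widehat g$, we get $B=R_{\mathcal G}(R_{\mathcal A}+R_{\mathcal G})$. This is the familiar product bound, and for an orthogonal loss it gives the fourth-power term of FS.

Dictionaries yield more. Suppose, for instance, that the coordinates of $g_0-\widehat g$ lie in a known set of $M$ functions bounded by $\varepsilon$. Then $B=\varepsilon\sqrt{\log(2M)/n}$. This is a product of two small quantities, whatever $a_0$ may be.

### 3.2 Correcting the Loss by Forecasting

A *test* is a measurable function $\varphi(w,v)\in[-\frac14,\frac14]$ that is continuous in $v\in[-1,1]$. Given functions $v_1,\dots,v_n$ of $w$, write
$$\langle F\rangle=\frac1n\sum_{s=1}^n\mathbb E_wF(w,v_s(w)),\qquad \bar v=\frac1n\sum_{s=1}^nv_s,$$
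where the expectation is over a fresh $w$.

**Lemma 1 (Defensive forecasting).** *Consider a ratio problem and finitely many tests with weights $\pi_\varphi>0$ summing to at most one. From $n$ observations one can compute $[-1,1]$-valued functions $v_1,\dots,v_n$ such that, with probability at least $1-\delta$, every test satisfies*
$$
\langle\varphi\,\bar\omega\,(v_0-v)\rangle\le8\langle\varphi^2\rangle+\frac2n\log\frac{2}{\pi_\varphi\delta}.
$$

**Proof.** Set $X_s^\varphi=\varphi(w_s,v_s(w_s))(A_s-\omega_sv_s(w_s))$, so that $|X_s^\varphi|\le\frac12$. Let $W_s^\varphi=\prod_{t\le s}(1+X_t^\varphi)$. Given the first $s-1$ observations, define
$$\Phi_s(w,v)=\sum_\varphi\pi_\varphi W^\varphi_{s-1}\varphi(w,v).$$
Let $v_s(w)$ be the smallest $v\in[-1,1]$ with $\Phi_s(w,v)\le0$, or $1$ if there is none.

By continuity, either $\Phi_s(w,v_s)=0$, or $v_s=-1$ and $\Phi_s(w,v_s)<0$, or $v_s=1$ and $\Phi_s(w,v_s)>0$. In each case $\Phi_s(w,v_s)\,\bar\omega\,(v_0-v_s)\le0$. Hence $\sum_\varphi\pi_\varphi W_s^\varphi$ is a nonnegative supermartingale.

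Let $\mathbb E_s$ denote expectation given the first $s-1$ observations. The product
$$Y^\varphi=\prod_s\frac{(1+X_s^\varphi)^{-1}}{\mathbb E_s(1+X_s^\varphi)^{-1}}$$
has mean one. By Markov's inequality, with probability at least $1-\delta$ both $\sum_\varphi\pi_\varphi W_n^\varphi$ and $\sum_\varphi\pi_\varphi Y^\varphi$ are at most $2/\delta$. Since $(1+X)^{-1}\le1-X+2X^2$ for $|X|\le\frac12$,
$$
\exp\Big(\sum_s\mathbb E_s\big[X_s^\varphi-2(X_s^\varphi)^2\big]\Big)\le W_n^\varphi Y^\varphi\le\Big(\frac2{\pi_\varphi\delta}\Big)^2 .
$$
Take logarithms and use $(X_s^\varphi)^2\le4\varphi^2$. ∎

The comparison routine takes a pair $\theta,\theta'$, a scale $\sigma>0$ and a confidence level $\delta$. Put $f=\theta-\theta'$ and
$$
M_{ik}(z)=\int_0^1J_{ik}\big(\theta'(x)+tf(x),\widehat g(w);z\big)\,dt .
$$
Let $c_j=\log(2^{j+1}|\mathcal H_j|)+\log(2/\delta)$ and $\alpha_j=\sqrt{c_j/n}\,/(s_j\sigma)$. The routine uses three folds.

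1. For each $(i,k)$, apply the representer algorithm to the ratio problem $(w,M_{ik},\omega_k)$, obtaining $\widehat v$.
2. Apply Lemma 1 to the same problem. Use the test $\frac{\kappa}{256}(\widehat v-v)^3$ with weight $\frac12$. For each $h\in\mathcal H_j$, use the two tests $\pm\frac14[\alpha_jf_ih]_1$ with weight $2^{-j-3}/|\mathcal H_j|$ each. Call the average forecast $\bar v_{ik}$.
3. Let $\widehat\Delta(\theta,\theta')$ be the median-of-means estimate of the expectation of
$$
Z=\ell(\theta,\widehat g;z)-\ell(\theta',\widehat g;z)+\sum_{i,k}f_i\,\bar v_{ik}\,(u_k-\omega_k\widehat g_k).
$$

In step 3, with probability at least $1-\delta$ the error is $O\big(\sqrt{\mathbb EZ^2\log(2/\delta)/n}\big)$ (Lugosi and Mendelson, 2019). If $n$ is smaller than the required number of blocks, we return $0$, which satisfies the same bound.

**Proposition 1.** *Suppose Assumptions 1 and 2 hold. Let*
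$$d=\|\theta-\theta'\|_2,\qquad \xi=\|\theta-\theta^\star\|_2+\|\theta'-\theta^\star\|_2,\qquad \Gamma_\delta=\Gamma+\sqrt{\log(2/\delta)/n}.$$
*With probability at least $1-\delta$,*
$$
|\widehat\Delta-\Delta|\lesssim\Big(\sigma+\frac{d^2}{\sigma}\Big)\Gamma_\delta+d\big(R_{\mathcal G}^2+B+\|r_1\|_4\,\xi^{1/2}\big).
$$
*If $J$ does not depend on $\zeta$, the term containing $\xi$ can be dropped.*

**Proof.** We use $2K_1K_2+1$ events and divide $\delta$ among them, which affects only constants. Since $|Z|\lesssim|f|$, step 3 contributes $O(d\,\Gamma_\delta)$. Note that $d\le\sigma+d^2/\sigma$.

*The bias.* Let $v_{0,ik}=\mathbb E[M_{ik}\mid w]/\bar\omega_k$. The map $\gamma\mapsto\ell(\theta,\gamma;z)-\ell(\theta',\gamma;z)$ has an $O(|f|)$-Lipschitz gradient, and its $k$th partial derivative at $\widehat g$ is $\sum_if_iM_{ik}$. Expanding around $\widehat g$ and conditioning on $w$ gives
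$$
\mathbb EZ-\Delta=\sum_{i,k}\mathbb E\big[f_i\,\bar\omega_k(\bar v_{ik}-v_{0,ik})(g_{0,k}-\widehat g_k)\big]+O\big(\mathbb E|f||g_0-\widehat g|^2\big).
$$
The remainder is $O(dR_{\mathcal G}^2)$ by Cauchy–Schwarz. We fix $(i,k)$, drop these indices, and treat the terms of (2) in turn.

*Dictionary terms.* Let $h\in\mathcal H_j$. Its two tests do not depend on $v$, so Lemma 1 gives
$$\big|\mathbb E\big[[\alpha_jfh]_1\,\bar\omega(\bar v-v_0)\big]\big|\lesssim\alpha_j^2s_j^2d^2+c_j/n.$$
Since $|y-[y]_1|\le y^2$, the same bound holds without clipping. Dividing by $\alpha_j$,
$$
\big|\mathbb E[fh\,\bar\omega(\bar v-v_0)]\big|\lesssim s_j\sqrt{c_j/n}\,\big(\sigma+d^2/\sigma\big).
$$
The sum over $j$ is $O((\sigma+d^2/\sigma)\Gamma_\delta)$.

*Residual terms.* Let $c=\kappa/256$ and $\varphi=c(\widehat v-v)^3$. Young's inequality and $|\widehat v-v|\le2$ give
$$
\varphi\,\bar\omega(v_0-v)\ge\tfrac c4\big(\kappa(\widehat v-v)^4-(v_0-\widehat v)^4\big),\qquad8\varphi^2\le\tfrac{c\kappa}8(\widehat v-v)^4 .
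$$
By Lemma 1 and Jensen's inequality,
$$\|\bar v-\widehat v\|_4^4\lesssim\|v_0-\widehat v\|_4^4+\log(2/\delta)/n.$$
Since $J$ is Lipschitz and $\|\theta-\theta^\star\|_4^2\lesssim\|\theta-\theta^\star\|_2$, we have $\|v_0-a_0\|_4\lesssim\xi^{1/2}+R_{\mathcal G}$. The term $\xi^{1/2}$ is absent if $J$ does not depend on $\zeta$. Definition 1(d) now yields
$$
\|\bar v-v_0\|_4\lesssim\xi^{1/2}+R_{\mathcal G}+R_{\mathcal A}+\Gamma_\delta^{1/2}.
$$
By Hölder's inequality, the residuals contribute at most $d\big(\|r_1\|_4\|\bar v-v_0\|_4+2\|r_2\|_2\big)$. To finish, use $\|r_1\|_4(R_{\mathcal G}+\Gamma_\delta^{1/2})\le\|r_1\|_4^2+R_{\mathcal G}^2+\Gamma_\delta$. ∎

**Proof of Theorem 1.** We have $d\le\xi$ and $\max\{\Gamma,\|r_1\|_4^2\}\le B$. Fix a constant $c>0$ and take $\sigma$ to be a sufficiently large multiple of $\Gamma_\delta$. Proposition 1 and Young's inequality give
$$
|\widehat\Delta-\Delta|\le c\,\xi^2+O\big(\log(2/\delta)/n+R_{\mathcal G}^4+B^2\big). \tag{3}
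$$
Take $c=\lambda/4$, and run every comparison at confidence level $\delta/|\Theta_0|^2$. By Assumption 3 and a union bound, with probability at least $1-\delta$ all pairs satisfy
$$
|\widehat\Delta(\theta,\theta')-\Delta(\theta,\theta')|\le\tfrac12\big(\mathcal E(\theta)+\mathcal E(\theta')\big)+U, \tag{4}
$$
where $U\lesssim\log(2|\Theta_0|/\delta)/n+R_{\mathcal G}^4+B^2$. For any $\theta^\circ\in\Theta_0$, the definition of $\widehat\theta$ then gives
$$
\tfrac12\mathcal E(\widehat\theta)-\tfrac32\mathcal E(\theta^\circ)-U\le\widehat\Delta(\widehat\theta,\theta^\circ)\le\max_{\theta'}\widehat\Delta(\theta^\circ,\theta')\le\tfrac32\mathcal E(\theta^\circ)+U .
$$
Thus $\mathcal E(\widehat\theta)\le6\mathcal E(\theta^\circ)+4U$. ∎

## 4 Instantiating the Main Theorem: Nuisance Estimation in $L_4$

Theorem 1, like the main theorem of FS, needs an $L_4$ guarantee for $\widehat g$. Such a guarantee follows from the entropy condition alone.

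**Theorem 2 (Regression in $L_4$).** *Suppose Assumption 1 holds, $g_0\in\mathcal G$, and $\mathcal G$ has complexity $p\in(2,\infty)$. There is an estimator $\widehat g\in\mathcal G$ such that, with probability at least $1-\delta$,*
$$
\|\widehat g-g_0\|_4^4\lesssim n^{-\frac4{2+p}}+\frac{\log(1/\delta)}n .
$$
*For $p\le2$, the bound holds with first term $\log^4(n)/n$.*

For $p>2$ this matches the minimax rate in the weaker $L_2$ norm. Because $\widehat g$ belongs to $\mathcal G$, it can also be used in Theorem 1 of FS with any second stage. Their Theorems 5 and 6 use the moment comparison (their Assumption 8) only to bound $\|\widehat g-g_0\|_4$. That assumption can therefore be deleted from both.

The proof approximates each member of $\mathcal G$ by a chain whose increments are small in the supremum norm and whose remainder is small in $L_4$. The same increments will serve as our dictionaries.

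## 5 Instantiating the Main Theorem: Exact Conditions for Oracle Rates

In this section $g_0\in\mathcal G$, and $a_0$ belongs to a class $\mathcal A$ with entries in $[-1,1]$. The known classes $\mathcal G,\Theta,\mathcal A$ have complexities $p_1,p_2\in(0,\infty)$ and $p_3\in[0,\infty]$. We write $q=\max\{p_1,p_3\}$ and $\rho=\rho(p_1,q)$.

### 5.1 The Minimax Rate

**Theorem 3 (Upper bound).** *Suppose Assumptions 1–3 hold and the target is well specified. For suitable first-stage inputs, Meta-Algorithm 1 satisfies, with probability at least $1-\delta$,*
$$
\mathcal E(\widehat\theta)\lesssim n^{-\frac2{2+p_2}}+n^{-2\rho}+\frac{\log(1/\delta)}n .
$$
*For $p_2=0$, the same holds with the additional term $\log^4(n)/n$.*

**Theorem 4 (Lower bound).** *For all $p_1,p_2\in(0,\infty)$ and $p_3\in[0,\infty]$, there are a loss, classes and a family of distributions satisfying the hypotheses of Theorem 3 with the following property. For every $n$ and every estimator, some distribution in the family has*
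$$\mathcal E(\widehat\theta)\gtrsim n^{-\frac2{2+p_2}}+n^{-2\rho}$$
*with probability at least $1/3$. If $p_3\le p_1$, one can take an orthogonal square loss with $\omega\equiv1$, and a class $\mathcal G$ that satisfies the moment comparison of FS.*

The oracle rate is therefore attainable for all problems with given exponents exactly when $\rho\ge1/(2+p_2)$, that is, when
$$
\frac{2+p_2}{p_1}+\frac{p_2}{q}\ge1 .
$$

### 5.2 Example: Treatment Effect Estimation

Let $z=(X,T,Y)$ with $T\in\{0,1\}$ and $Y\in[0,1]$, and let $e_0(X)=\mathbb P(T=1\mid X)$. Suppose that $\mu_0\in\mathcal M$, $e_0\in\mathcal P$ and $\theta_0=\mu_1-\mu_0\in\Theta$. Here $\mathcal M$ takes values in $[0,1]$ and $\mathcal P$ takes values in $[\kappa,1-\kappa]$. Let the three classes have positive complexities $p_\mu$, $p_e$ and $p_2<\infty$. Write $p_-=\min\{p_\mu,p_e\}$ and $p_+=\max\{p_\mu,p_e\}$, and assume $p_-<\infty$.

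**Theorem 5.** *There is an estimator such that, with probability at least $1-\delta$,*
$$
\|\widehat\theta-\theta_0\|_2^2\lesssim n^{-\frac2{2+p_2}}+n^{-2\rho(p_-,p_+)}+\frac{\log(1/\delta)}n .
$$
*For every choice of exponents and every $\kappa\le\frac14$, there are classes for which no estimator improves on the first two terms by more than a constant factor.*

The product bound for the doubly robust learner (Kennedy, 2023) corresponds to the exponent $\frac1{2+p_-}+\frac1{2+p_+}$ in place of $\rho$. We have
$$
\rho(p_-,p_+)-\frac1{2+p_-}-\frac1{2+p_+}=\frac{2(p_+-p_-)}{p_-(2+p_-)(2+p_+)},
$$
so our nuisance term is polynomially smaller whenever $p_\mu\ne p_e$. For example, take $p_2=2$ and $p_\mu=4$, with no model for the propensity score. The product bound gives $n^{-1/3}$, while Theorem 5 gives the oracle rate $n^{-1/2}$.

### 5.3 Misspecified Targets and Slow Rates

Chaining the comparisons extends the upper bound to the other two regimes studied by FS. Here $\widetilde O$ hides powers of $\log(n/\delta)$.

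**Theorem 6.** *Suppose Assumptions 1 and 2 hold. In each case below, some estimator satisfies the stated bound with probability at least $1-\delta$.*

**a)** *Under Assumption 3, with a possibly misspecified target,*
$$\mathcal E(\widehat\theta)=\widetilde O\big(n^{-\min\{\frac2{2+p_2},\frac1{p_2}\}}+n^{-2\rho}\big).$$

**b)** *Without Assumption 3, if $q=\infty$ or $J$ does not depend on $\zeta$ (as in policy learning),*
$$\mathcal E(\widehat\theta)=\widetilde O\big(n^{-\min\{\frac12,\frac1{p_2}\}}+n^{-\rho}\big).$$

The first terms are the oracle rates in Theorems 6 and 7 of FS. With no orthogonality and no model for $a_0$, they are attained when $p_1\le\max\{p_2+2,2p_2\}$ in case (a), and when $p_1\le\max\{2,p_2\}$ in case (b).

## 6 Discussion

For a smooth loss with a regression nuisance, oracle rates do not require orthogonality. Its worst-case benefit is to raise the admissible nuisance complexity from $p_2+2$ to $2p_2+2$. The moment comparison condition brings no worst-case benefit.

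We have not determined the logarithmic factors in Theorem 6 or in the case $p_2=0$. Adapting to unknown exponents, and attaining (1) efficiently from a regression oracle, also remain open.

## References

- Anthony, M. and Bartlett, P. (1999). *Neural Network Learning: Theoretical Foundations*. Cambridge University Press.
- Athey, S., Imbens, G. and Wager, S. (2018). Approximate residual balancing. *J. R. Stat. Soc. B* 80.
- Balakrishnan, S., Kennedy, E. and Wasserman, L. (2023). The fundamental limits of structure-agnostic functional estimation. arXiv:2305.04116.
- Birgé, L. (2006). Model selection via testing. *Ann. Inst. H. Poincaré Probab. Statist.* 42.
- Cai, T. T. and Guo, Z. (2017). Confidence intervals for high-dimensional linear regression. *Ann. Statist.* 45.
- Catoni, O. (2012). Challenging the empirical mean and empirical variance. *Ann. Inst. H. Poincaré Probab. Statist.* 48.
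- Chernozhukov, V. et al. (2018). Double/debiased machine learning for treatment and structural parameters. *Econom. J.* 21.
- Foster, D. and Syrgkanis, V. (2023). Orthogonal statistical learning. *Ann. Statist.* 51. arXiv:1901.09036.
- Ge, J. and Díaz, I. (2026). Orthogonal machine learning for conditional odds and risk ratios. arXiv:2604.10412.
- Gu, Y. (2026). Optimal use of a black-box learner in semiparametric estimation. arXiv:2607.21541.
- Gu, Y., Yin, Q., Cai, T. and Fan, J. (2026). Optimally taming biases in black-box models for efficient semiparametric estimation. arXiv:2606.06368.
- Gupta, V., Jung, C., Noarov, G., Pai, M. and Roth, A. (2022). Online multivalid learning. *ITCS*.
- Hirshberg, D. and Wager, S. (2021). Augmented minimax linear estimation. *Ann. Statist.* 49.
- Jin, J. and Syrgkanis, V. (2024). Structure-agnostic optimality of doubly robust learning for treatment effect estimation. arXiv:2402.14264.
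- Kennedy, E. (2023). Towards optimal doubly robust estimation of heterogeneous causal effects. *Electron. J. Stat.* 17.
- Kennedy, E., Balakrishnan, S., Robins, J. and Wasserman, L. (2024). Minimax rates for heterogeneous causal effect estimation. *Ann. Statist.* 52.
- Kim, M., Kern, C., Goldwasser, S., Kreuter, F. and Reingold, O. (2022). Universal adaptability. *PNAS* 119.
- Lepski, O. (1991). On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* 35.
- Liu, S. and Neykov, M. (2026). Global minimax rates for heterogeneous treatment effect estimation. arXiv:2610.37496.
- Lugosi, G. and Mendelson, S. (2019). Mean estimation and regression under heavy-tailed distributions: a survey. *Found. Comput. Math.* 19.
- Rakhlin, A., Sridharan, K. and Tsybakov, A. (2017). Empirical entropy, minimax regret and minimax risk. *Bernoulli* 23.
- Robins, J., Tchetgen Tchetgen, E., Li, L. and van der Vaart, A. (2009). Semiparametric minimax rates. *Electron. J. Stat.* 3.
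- Rudelson, M. and Vershynin, R. (2006). Combinatorics of random processes and sections of convex bodies. *Ann. of Math.* 164.
- van der Laan, L. (2026). A researcher's guide to empirical risk minimization. arXiv:2602.21501.
- Vovk, V., Takemura, A. and Shafer, G. (2005). Defensive forecasting. *AISTATS*.
- Yang, Y. and Barron, A. (1999). Information-theoretic determination of minimax rates of convergence. *Ann. Statist.* 27.

## Appendix A: Preliminaries

Throughout this appendix, $\mathcal F$ is a $[-1,1]$-valued class of complexity $p\in(0,\infty)$. Let $\mathcal N_\infty(t,N)$ be its largest supremum-norm covering number at radius $t$ on $N$ points. Let $\mathrm{fat}_t$ denote the fat-shattering dimension at margin $t$.

We use Theorem 4.4 of Rudelson and Vershynin (2006), with its free exponent set to $\frac12$. It gives absolute constants $c,C>0$ such that, for $F\subseteq[-1,1]^N$ and $0<t<\frac12$, the logarithm of the supremum-norm covering number of $F$ at radius $t$ is at most
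$$Cv\,\log\!\big(\mathrm eN/(vt)\big)\log^{1/2}(\mathrm eN/v),\qquad v=\mathrm{fat}_{ct}(F).$$
The bound is read as zero if $v=0$.

**Lemma 2.** *For $t\in(0,1]$, we have $\log\mathcal N_\infty(t,N)\lesssim t^{-p}\log^2(\mathrm e+Nt^p)$.*

**Proof.** If $v$ points are shattered at margin $s$, the Varshamov–Gilbert bound gives $\mathrm e^{v/8}$ functions that are $s$-separated in empirical $L_2$. Hence $\mathrm{fat}_s(\mathcal F)\lesssim s^{-p}$.

Intersect $\mathcal F$ with a supremum-norm ball of radius $2s$, recenter, and divide by $2s$. Apply the cited theorem at radius $\frac14$. The function $v\log^2(\mathrm e^2N/v)$ is increasing for $v\le N$, so the intersection is covered by $\exp\big(O(s^{-p}\log^2(\mathrm e+Ns^p))\big)$ balls of radius $s$.

Multiply these bounds over the scales $s=2^it<1$. The logarithm of the product is
$$O\Big(t^{-p}\sum_{i\ge0}2^{-ip}\log^2(\mathrm e+2^{ip}Nt^p)\Big),$$
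which has the stated order. ∎

The next lemma is a standard relative deviation bound (compare Anthony and Bartlett, 1999, Chapter 13).

**Lemma 3.** *Fix $t\in(0,1]$ and draw $N$ points. With probability at least $1-\delta$, all $f,f'\in\mathcal F$ satisfy*
$$
\mathbb P(|f-f'|>2t)\le8\,\mathbb P_N(|f-f'|>t)+O\Big(\frac{t^{-p}\log^2(\mathrm e+Nt^p)+\log(1/\delta)}N\Big).
$$
*Moreover, fix $r\in\{1,2,4\}$ and $\varepsilon\in[n^{-2},1]$, and draw $n$ points. With probability at least $1-\delta$, all $f,f'\in\mathcal F$ satisfy*
$$
\|f-f'\|_r^r\lesssim\|f-f'\|_{r,n}^r+\varepsilon^r+\frac{(1+\varepsilon^{r-p})\log^3n+\log(1/\delta)}n. \tag{5}
$$

**Proof.** Let $M=\mathcal N_\infty(t/4,2N)^2$ and $b=8\log(2\mathrm eM/\delta)/N$. Suppose that some $F=|f-f'|$ has $\mathbb P(F>2t)>8\mathbb P_N(F>t)+b$. Since $Nb\ge8$, Chebyshev's inequality shows that an independent sample $w'_1,\dots,w'_N$ satisfies
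$$\mathbb P_N'(F>2t)>4\mathbb P_N(F>t)+b/2$$
with probability at least $\frac12$.

On the $2N$ points, $F$ is within $t/2$ of one of $M$ functions $V$. For $E=\{V>3t/2\}$ we then have
$$\sum_i\big(1_E(w_i')-4\cdot1_E(w_i)\big)>Nb/2.$$
Now swap each pair $(w_i,w_i')$ independently with probability $\frac12$. Each summand $Z_i$ satisfies $\mathbb E\,\mathrm e^{Z_i/2}\le1$, because $(\mathrm e^{1/2}+\mathrm e^{-2})/2<1$. The original event therefore has probability at most $2M\mathrm e^{-Nb/4}\le\delta$. Lemma 2 gives the first claim.

For (5), apply the first claim at the $O(\log n)$ dyadic values $t\in[\varepsilon,1]$, multiply by $t^r$, and sum. ∎

For $p\ge2$, put $\Lambda=1$ if $p>2$ and $\Lambda=\log^4n$ if $p=2$. Let $\tau=\log(n/\delta)$. We may assume $\tau\le n$, since otherwise Theorems 2, 3, 5 and 6 are trivial.

Given a budget $H\in[\tau,n]$, define
$$
\eta=H^{-1/p},\qquad m=\lceil\log_2(1/\eta)\rceil,\qquad t_j=2^{-j},\qquad d_j=2^{jp}(m-j+1)^2 .
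$$
Summing the series gives
$$
d_j\lesssim H,\qquad\sum_{i\le j}d_i\lesssim d_j,\qquad\sum_{j\le m}t_j^2d_j\le\Big(\sum_{j\le m}t_j\sqrt{d_j}\Big)^2\lesssim\Lambda\eta^2H. \tag{6}
$$

**Lemma 4 (Chains).** *Let $p\ge2$. From $n$ draws of $w$ one can construct a finite set of chains $(\psi_0=0,\psi_1,\dots,\psi_m)$ with $|\psi_j-\psi_{j-1}|\le6t_j$. The number of distinct initial segments $(\psi_0,\dots,\psi_j)$ is $\exp(O(d_j))$. With probability at least $1-\delta$, each $f\in\mathcal F$ has a chain and functions $b_1,b_2$ with values in $[0,8]$ such that*
$$
|f-\psi_j|\le2t_j+b_1+b_2\ \text{ for all }j,\qquad\|b_1\|_4\lesssim\eta,\qquad\|b_2\|_2^2\lesssim\frac{\Lambda\eta^2H+\tau}n .
$$

**Proof.** For $1\le j\le m$, let $N_j=\min\{n,\lceil32^{m-j}H\rceil\}$. Let $\mathcal C_j\subseteq\mathcal F$ be a minimal supremum-norm $t_j$-cover on the first $N_j$ points. Since $N_jt_j^p\le2\cdot2^{(p+5)(m-j)}$, Lemma 2 gives $\log|\mathcal C_j|\lesssim d_j$.

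Each choice of elements $f_j\in\mathcal C_j$ defines a chain through
$$
\psi_j=\psi_{j-1}+[f_j-\psi_{j-1}]_{6t_j}.
$$
The count of initial segments follows from (6).

Given $f$, choose each $f_j$ to cover it. By Lemma 3 at confidence level $\delta/m$, simultaneously for all $f$ and $j$,
$$\mathbb P(|f-f_j|>2t_j)\lesssim(d_j+\tau)/N_j.$$
Let $E_i$ be the set where $i$ is the first index with $|f-f_i|>2t_i$. Outside $E_1\cup\dots\cup E_j$, no clipping occurs up to level $j$, so $|f-\psi_j|\le2t_j$. On $E_i$ with $i\le j$,
$$|f-\psi_j|\le2t_{i-1}+\sum_{l\ge i}6t_l\le16t_i.$$

Let $b_1$ be the sum of $16t_i1_{E_i}$ over the levels with $N_i<n$, and let $b_2$ be the sum over the other levels. The sets $E_i$ are disjoint. At levels of the first kind $\mathbb P(E_i)\lesssim32^{-(m-i)}$, so
$$\|b_1\|_4^4\lesssim t_m^4\sum_i2^{-(m-i)}\lesssim\eta^4.$$
Finally, $\|b_2\|_2^2\lesssim\sum_it_i^2(d_i+\tau)/n$, and (6) applies. ∎

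## Appendix B: Proofs from Section 4

**Proposition 2.** *Let $p\ge2$ and $H=\max\{n^{p/(2+p)},\tau\}$, and suppose the event of Lemma 4 holds. For any ratio problem, an independent fold yields a $[-1,1]$-valued function $\widehat v$ with the following property. For every $\delta'$, with probability at least $1-\delta'$,*
$$
\|\widehat v-v_0\|_4^4\lesssim\inf_{f\in\mathcal F}\|v_0-f\|_4^4+\Lambda n^{-\frac4{2+p}}+\frac{\tau+\log(2/\delta')}n .
$$

**Proof.** Let $\chi$ be the odd function with $\chi(s)=\min\{1,(s-3)_+\}$ for $s\ge0$. For each level $j$ and each possible $\psi_j$, use the test
$$\varphi=\tfrac\kappa{32}\,t_j\,\chi_j,\qquad\chi_j:=\chi\big((\psi_j-v)/t_j\big).$$
Divide the weight $2^{-j-1}$ evenly among the tests at level $j$. Let $\widehat v$ be the average forecast from Lemma 1.

Fix $f\in\mathcal F$ and its chain, and put $y=|v_0-f|+b_1+b_2$. Then $|v_0-\psi_j|\le2t_j+y$. Wherever $\chi_j\ne0$, it has the sign of $\psi_j-v$ and $|\psi_j-v|\ge3t_j$. Hence
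$$
\bar\omega\chi_j(v_0-v)\ge\bar\omega|\chi_j|(t_j-y)\ge\tfrac\kappa2t_j|\chi_j|-y\,1\{y>t_j/2\}.
$$
Also $8\varphi^2\le\frac\kappa{32}\cdot\frac\kappa4t_j^2|\chi_j|$. Lemma 1 therefore gives
$$
t_j^2\langle|\chi_j|\rangle\lesssim t_j\,\mathbb E\big[y\,1\{y>t_j/2\}\big]+\frac{d_j+\log(2/\delta')}n .
$$

If $|v-v_0|>7t_j$, then either $y>t_j$ or $|\chi_j|=1$. Summing over scales and using (6),
$$
\begin{aligned}
\langle|v-v_0|^4\rangle&\lesssim t_m^4+\sum_jt_j^4\big(\mathbb P(y>t_j)+\langle|\chi_j|\rangle\big)\\
&\lesssim\eta^4+\mathbb Ey^4+\frac{\Lambda\eta^2H+\log(2/\delta')}n .
\end{aligned}
$$
We have $\mathbb Ey^4\lesssim\|v_0-f\|_4^4+\|b_1\|_4^4+\|b_2\|_2^2$. Our choice of $H$ gives $\eta^4\le n^{-4/(2+p)}$ and $\Lambda\eta^2H/n\le\Lambda n^{-4/(2+p)}+\tau/n$. Lemma 4 and Jensen's inequality complete the proof. ∎

**Proof of Theorem 2.** If $p<2$, replace $p$ by $2$. Put $\varepsilon=n^{-1/(2+p)}$ and $R=\Lambda\varepsilon^4+\log(1/\delta)/n$. Applying Proposition 2 to each problem $(w,u_k,\omega_k)$ gives a vector-valued $\widehat v$ with $\|\widehat v-g_0\|_4^4\lesssim R$.

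On a new fold, let $\widehat g\in\mathcal G$ minimize $\|g-\widehat v\|_{4,n}^4$ to within $1/n$. Bernstein's inequality gives $\|g_0-\widehat v\|_{4,n}^4\lesssim R$, and hence $\|\widehat g-g_0\|_{4,n}^4\lesssim R$. Now apply (5) with $r=4$ to each coordinate. Its additional term is $(n^{-1}+\varepsilon^6)\log^3n\lesssim\Lambda\varepsilon^4$. ∎

## Appendix C: Proofs from Section 5

### C.1 Upper Bounds

**Proof of Theorem 3.** If $p_1\le2$, replace $(p_1,q)$ by $(2,\infty)$. The nuisance term below is then $\log^4(n)/n$, which is absorbed by the target term when $p_2>0$. We let $\Lambda$ refer to $p_1$, and construct the inputs as follows.

*Nuisance.* Use Theorem 2. Since $\rho\le2/(2+p_1)$, we get $R_{\mathcal G}^4\lesssim\Lambda n^{-2\rho}+\tau/n$.

*Representer.* If $q<\infty$, apply Proposition 2 to the entries of $\mathcal A$, which have complexity $q>2$. If $q=\infty$, return zero. In both cases we may take $R_{\mathcal A}=n^{-1/(2+q)}+(\tau/n)^{1/4}$.

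*Dictionaries.* Apply Lemma 4 to each coordinate of $\mathcal G$, with the larger budget $H=\max\{n^{q/(2+q)},\tau\}$. (For $q=\infty$ this is $n$.) Let $\mathcal H_0=\{-\widehat g_k:k\le K_1\}$. For $j\ge1$, let $\mathcal H_j$ contain all increments $\psi_j-\psi_{j-1}$.

The residual in (2) is $g_{0,k}-\psi_m$. We split it so that $|r_{1,k}|\le2t_m+b_1$ and $|r_{2,k}|\le b_2$. By Lemma 4 and (6),
$$
\|r_1\|_4\lesssim\eta\le n^{-\frac q{p_1(2+q)}}\le n^{-\frac1{2+q}},\qquad\Gamma^2+\|r_2\|_2^2\lesssim\frac{\Lambda\eta^2H+\tau}n\lesssim\Lambda n^{-2\rho}+\frac\tau n .
$$
Since $\rho=\frac q{p_1(2+q)}+\frac1{2+q}$, it follows that
$$
R_{\mathcal G}^4+B^2\lesssim\Lambda n^{-2\rho}+\tau/n. \tag{7}
$$

*Candidates.* Let $\varepsilon=n^{-1/(2+p_2)}$, and let $\Theta_0\subseteq\Theta$ be a minimal empirical $L_2$ cover at radius $\varepsilon$. For $p_2>0$ we have $\log|\Theta_0|\lesssim n\varepsilon^2$. By (5) with $r=2$, some $\theta^\circ\in\Theta_0$ satisfies
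$$\mathcal E(\theta^\circ)\le\beta_1\|\theta^\circ-\theta^\star\|_2^2\lesssim\varepsilon^2+\log(1/\delta)/n.$$
For $p_2=0$ we have $\log|\Theta_0|\lesssim\log n$, and (5) with $p=1$ adds $\log^3(n)/n$.

Theorem 1 and a union bound finish the proof. ∎

**Proof of the upper bound in Theorem 5.** Take $x=w=X$ and $\omega=(1-T,T)$. We use two losses. Each satisfies Assumptions 1–3 and has $\mathcal E(\theta)=\|\theta-\theta_0\|_2^2$, up to rescaling.

The *regression loss* is $(\zeta-\gamma_2+\gamma_1)^2$, with $u=((1-T)Y,TY)$ and $g_0=(\mu_0,\mu_1)$. Its representer is proportional to $(1/(1-e_0),-1/e_0)$. Thus $p_1=\max\{p_\mu,p_2\}$ and $p_3=p_e$.

The *weighting loss* is $\big(\zeta-\kappa^{-1}Y(T\gamma_2-(1-T)\gamma_1)\big)^2$, with $u=(\kappa,\kappa)$ and $g_0=(\kappa/(1-e_0),\kappa/e_0)$. Its representer is proportional to $(\mu_0,-\mu_1)$. Thus $p_1=p_e$ and $p_3=\max\{p_\mu,p_2\}$.

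If $p_2\ge p_\mu$, Theorem 3 with the regression loss gives the oracle rate. Otherwise, use the regression loss when $p_\mu\le p_e$, and the weighting loss when $p_e<p_\mu$. In both cases $(p_1,q)=(p_-,p_+)$. ∎

**Proof of Theorem 6.** In this proof $\lesssim$ hides powers of $\log(n/\delta)$. Use the nuisance, representer and dictionaries from the proof of Theorem 3, with the same replacement when $p_1\le2$. Then $R_{\mathcal G}^2+B\lesssim n^{-\rho}$. If $q=\infty$, we also have $\|r_1\|_4\lesssim n^{-\rho}$.

Let $\nu$ be the first term of the claimed bound, and note that $\nu^{-p_2}\le n$. Set $\varepsilon=n^{-1/(2+p_2)}$ in case (a), and $\varepsilon=1$ in case (b). Let $s$ run through $\varepsilon,\varepsilon/2,\dots$, stopping at the first value that is at most $\nu$.

For each $s$, take a minimal empirical $L_2$ cover $\mathcal C_s\subseteq\Theta$ of radius $s$, and let $\Theta_0$ be the finest cover. For $s<\varepsilon$, link each element of $\mathcal C_s$ to its nearest element of $\mathcal C_{2s}$. By (5), such a link has $L_2$ length $\lesssim\sigma_s:=s+n^{-1/2}$. Thus every candidate is within $\widetilde O(\varepsilon)$ of all its ancestors, including its root in $\mathcal C_\varepsilon$. By (5) with $r=1$, some $\theta^\circ\in\Theta_0$ satisfies
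$$\mathcal E(\theta^\circ)\lesssim\|\theta^\circ-\theta^\star\|_1\lesssim\nu.$$

Estimate the risk difference along each link by Proposition 1, with $\sigma=\sigma_s$ and a union bound over $\mathcal C_s$ and the levels. The error on one link is
$$
\lesssim\sigma_s\big(s^{-p_2/2}n^{-1/2}+n^{-\rho}+\|r_1\|_4\xi^{1/2}\big).
$$
Checking $p_2\le2$ and $p_2>2$ separately shows that $\sigma_ss^{-p_2/2}n^{-1/2}\lesssim\nu$ for every $s$ in our range. Define $\widehat\Delta(\theta,\theta')$ by telescoping along the two paths and comparing the two roots directly.

In case (b), the term containing $\xi$ is either absent or $\widetilde O(n^{-\rho})$. Compare the roots with $\sigma=1$. Then (4) holds with $U\lesssim\nu+n^{-\rho}$.

In case (a), the total error along the path of $\theta$ is
$$
\lesssim\nu+\varepsilon n^{-\rho}+\varepsilon\|r_1\|_4\big(\|\theta-\theta^\star\|_2+\varepsilon\big)^{1/2}.
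$$
We have $\varepsilon^2\le\nu$ and $\|r_1\|_4^4\lesssim n^{-2\rho}$. By Young's inequality and Assumption 3, this error is at most $\frac14\mathcal E(\theta)+\widetilde O(\nu+n^{-2\rho})$. Compare the roots using (3), with a small constant $c$ and a union bound over $\mathcal C_\varepsilon^2$. This contributes at most
$$\tfrac14\big(\mathcal E(\theta)+\mathcal E(\theta')\big)+\widetilde O(\nu+n^{-2\rho}).$$
So (4) holds with $U\lesssim\nu+n^{-2\rho}$.

In both cases, the last step of the proof of Theorem 1 gives $\mathcal E(\widehat\theta)\le6\mathcal E(\theta^\circ)+4U$. ∎

### C.2 Lower Bounds

**Proof of the lower bound in Theorem 5.** Let $X=(X_1,X_2,\dots)$ consist of independent uniform signs, and let $Y\in\{0,1\}$. For $p\in(0,\infty]$, define
$$
\mathcal F_p=\Big\{b_0+b_1X_j:\ j\ge1,\ |b_0|\le\tfrac18,\ |b_1|\le\tfrac18(\log\mathrm ej)^{-1/p}\Big\}.
$$
At scale $\varepsilon$, only indices with $\log j\lesssim\varepsilon^{-p}$ matter, so $\mathcal F_p$ has complexity $p$. Take
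$$\mathcal M=\tfrac12+\mathcal F_{p_\mu},\qquad\mathcal P=\tfrac12+\mathcal F_{p_e},\qquad\Theta=\mathcal F_{p_2}.$$
For $H\ge1$ we put $N=\lceil\mathrm e^{H+2}\rceil$, so that $\log(\mathrm eN)\le5H$. It suffices to prove each term of the bound separately.

*The nuisance term.* Set
$$H=n^{p_+/(2+p_+)},\qquad\alpha_e=\tfrac14(5H)^{-1/p_e},\qquad\alpha_\mu=\tfrac14(5H)^{-1/p_\mu}.$$
Write $S=2T-1$ and $V=2Y-1$. With respect to the uniform law of $(X,S,V)$, define densities
$$
P_j:\ (1+\alpha_eX_jS)(1+\alpha_\mu X_jV)\quad(j\le N),\qquad\qquad Q:\ 1+\alpha_e\alpha_\mu SV .
$$
Under $P_j$ we have $e_0=\frac12(1+\alpha_eX_j)$ and $\mu_0=\mu_1=\frac12(1+\alpha_\mu X_j)$, so $\theta_0=0$. Under $Q$ we have $e_0=\frac12$ and $\mu_t=\frac12(1+(2t-1)\alpha_e\alpha_\mu)$, so $\theta_0=\alpha_e\alpha_\mu$. All these laws belong to the model.

The likelihood ratio is
$$\frac{dP_j}{dQ}=1+X_jR,\qquad R=\frac{\alpha_eS+\alpha_\mu V}{1+\alpha_e\alpha_\mu SV}.$$
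Under $Q$, the variable $R$ is independent of $X$, and
$$\mathbb E_QR^2\le2(\alpha_e^2+\alpha_\mu^2)\le H^{-2/p_+}=H/n.$$
Since the $X_j$ are centered and orthonormal,
$$
\chi^2\Big(\frac1N\sum_jP_j^n\,\Big\|\,Q^n\Big)\le\frac{(1+H/n)^n}N\le\mathrm e^{-2}.
$$
The total variation distance is therefore below $\frac14$. So under one of these laws, with probability at least $\frac38$, any given estimator has
$$\|\widehat\theta-\theta_0\|_2\ge\tfrac12\alpha_e\alpha_\mu\asymp n^{-\rho(p_-,p_+)}.$$

*The target term.* Set $H=n^{p_2/(2+p_2)}$ and $b=\frac18(5H)^{-1/p_2}$. Consider the $N$ laws with $e_0=\mu_0=\frac12$ and $\theta_0=bX_j$, for $j\le N$. Their targets are at squared distance $2b^2$ from one another. The $n$-fold product of each law has Kullback–Leibler divergence at most $2nb^2\le H/32$ from that of the law with $\theta_0=0$. By Fano's inequality, under one of these laws,
$$\|\widehat\theta-\theta_0\|_2^2\ge b^2/2\asymp n^{-2/(2+p_2)}$$
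with probability at least $\frac12$. ∎

**Proof of Theorem 4.** Use the laws just constructed, with $p_\mu=p_1$ and $p_e=q$.

If $p_2>p_1$, the target term dominates. Take the second family and the loss $(\zeta-2(2T-1)Y)^2$, which involves no nuisance and has $\mathcal E(\theta)=\|\theta-\theta_0\|_2^2$.

Now suppose $p_2\le p_1$. Then $\mu_0$, $\mu_1$ and $\mathbb E[Y\mid X]$ belong to $\mathcal M$ in both families. If $p_3>p_1$, take the regression loss with $\mathcal G=\mathcal M\times\mathcal M$. Its representer lies in a class of complexity $p_e=p_3$.

If $p_3\le p_1$, take the residual loss $(Y-\gamma_1-(T-\gamma_2)\zeta)^2$, with
$$g_0=(\mathbb E[Y\mid X],e_0),\qquad\omega\equiv1,\qquad\mathcal G=\mathcal M\times\mathcal P.$$
Direct differentiation gives $a_0=0$, and
$$\mathcal E(\theta)=\mathbb E\big[e_0(1-e_0)(\theta-\theta_0)^2\big]\asymp\|\theta-\theta_0\|_2^2.$$
Differences of members of $\mathcal G$ are affine functions of independent signs, so Khintchine's inequality gives the moment comparison.

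In each case the hypotheses of Theorem 3 hold, and the preceding lower bound applies. ∎
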